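# Classifying Exceptional Drinfeld Dualities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two supergravity backgrounds are generalised U-dual if they are parallelised by the same Leibniz algebra. We classify these dualities for SL(5), covering all M-theory and type IIB backgrounds and allowing trombone gaugings. For all but five algebras, every duality is a chain of circle reductions, S-dualities and T-dualities of Abelian or Poisson-Lie type. The exceptions are ISO(4), ISO(3,1), ISO(2,2), SO(4,1) and SO(3,2). In the first three, a three-algebra geometry is dual to a type IIA background, and no such chain connects the two. Each of the last two has three Exceptional Drinfeld Algebra realisations, none of which can be reduced to ten dimensions.

## 1 Introduction

T-duality extends from tori to backgrounds with non-Abelian isometries [1], and further to backgrounds with only Poisson-Lie symmetry [2]. In generalised geometry all these cases have one description [3]. The dual spaces carry generalised parallelisations [4] with the same structure constants, and so they truncate to the same gauged supergravity.

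This description also makes sense in M-theory. The Drinfeld double is then replaced by the Exceptional Drinfeld Algebra (EDA) [5, 6]. A basic question is whether the resulting generalised U-dualities contain anything beyond T-dualities lifted to eleven dimensions.

Blair, Thompson and Zhidkova [7] examined this question for SL(5) using three-algebra geometries. They found a chain of T-dualities relating their CSO(3,0,2) geometry to a known uplift. For CSO(4,0,1) they found none, and proposed that their geometry is related to $\mathbb R\times S^3$ by a new kind of duality. This proposal has since been used to generate solutions [8]. They also looked, without success, for an EDA with two M-theory realisations.

Dualities of M-theory backgrounds were studied further in [9, 10]. Kumar and Musaev [11] then classified a class of SL(5) EDAs by computer algebra. Apart from Yang-Baxter deformations they found one dual pair, which reduces to type IIA. They concluded that these algebras give no non-Abelian U-duality between eleven-dimensional backgrounds. In a parallel development, algebraic conditions for a gauging to have an uplift were obtained in [12–16]. These conditions test a candidate uplift, but do not say how different uplifts are related.

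In this paper we answer the question for every SL(5) algebra, whether or not it is an EDA. Section 2 shows that all backgrounds of an algebra, and their isometries, are governed by two linear subspaces. Section 3 identifies the T-dualities among them. Section 4 proves that these connect all backgrounds, except for exactly five algebras. This establishes the proposal of [7] and shows that it has only four companions. Section 5 gives the exceptional geometries, including intrinsically eleven-dimensional dual pairs which lie outside the ansatz of [11].

All statements are local and classical. Two technical derivations are placed in the appendix.

## 2 The SL(5) Exceptional Drinfeld Algebra

### 2.1 The algebra

Let $V=\mathbb R^5$, with basis $e_A$ and dual basis $e^A$. The generators $T_{AB}=e_A\wedge e_B$ span $\mathfrak d=\Lambda^2V$. In the conventions of [7],
$$
\begin{aligned}
[T_{AB},T_{CD}]&=F_{ABC}{}^E\,T_{ED}+F_{ABD}{}^E\,T_{CE},\\
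F_{ABC}{}^D&=Z_{ABC}{}^D+\tfrac12\delta^D_{[A}S_{B]C}-\tfrac16\tau_{AB}\delta^D_C-\tfrac13\delta^D_{[A}\tau_{B]C}.
\end{aligned}\tag{2.1}
$$
Here $Z$ is totally antisymmetric and traceless, $S$ is symmetric, and $\tau$ is the antisymmetric trombone gauging. We regroup these into a $V$-valued three-form and a bilinear form:
$$
M_{ABC}{}^D=Z_{ABC}{}^D+\tau_{[AB}\delta^D_{C]},\qquad \beta_{AB}=\tfrac14S_{AB}-\tfrac12\tau_{AB}.\tag{2.2}
$$

The letters $a,b,c,d,e$ will denote vectors in $V$. The bracket is $[u,u']=X_uu'$, where $X_u\in\mathfrak{gl}(V)$ is given by
$$
X_{a\wedge b}\,c=M(a,b,c)-\tfrac12\tau(a,b)\,c+\beta(b,c)\,a-\beta(a,c)\,b.\tag{2.3}
$$
Taking traces gives
$$
\tau(a,b)=\operatorname{tr}M(a,b,\cdot)=\beta(b,a)-\beta(a,b),\qquad \operatorname{tr}X_{a\wedge b}=-\tfrac12\tau(a,b).\tag{2.4}
$$

The Leibniz identity is the quadratic constraint of seven-dimensional maximal supergravity [17]. It says that $M$ and $\beta$ are invariant under the gauge group $G$ generated by the $X_u$. The algebras with $M=0$ are the $\mathrm{CSO}(p,q,r)$ algebras.

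Our analysis rests on the two $G$-invariant subspaces
$$
K=\{\xi\in V^*:\ \xi\wedge M=0\},\qquad R=\{b\in V:\ \beta(\cdot,b)=0\}.\tag{2.5}
$$
Equivalently, a non-zero $\xi$ lies in $K$ when $M$ vanishes on the hyperplane $\ker\xi$. Contracting $\xi\wedge M^A=0$ with $e_A$ gives $\xi\circ M=\xi\wedge\tau$. Together with (2.3) and (2.4), this yields
$$
\xi(X_{a\wedge b}\,c)=\tfrac12\tau(a,b)\,\xi(c)+\xi(a)\,\beta(c,b)-\xi(b)\,\beta(c,a),\qquad \xi\in K.\tag{2.6}
$$

### 2.2 The generalised geometry realisation

By a *background* for $\mathfrak d$ we mean an $\mathrm{SL}(5)\times\mathbb R^+$ generalised frame $E_u$, in M-theory or type IIB, which obeys
$$
\mathcal L_{E_u}E_{u'}=-E_{[u,u']}.\tag{2.7}
$$
Such a frame uplifts every solution of the corresponding seven-dimensional theory [4, 18]. Massless type IIA backgrounds are included through their M-theory lifts. Two backgrounds for the same $\mathfrak d$ are *generalised U-dual*.

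Let $v_u$ be the vector part of $E_u$, and let $\mathfrak s\subset\mathfrak d$ be the kernel of $u\mapsto v_u$ at a chosen point. In M-theory, $\mathfrak s=\Lambda^2W$ for a hyperplane $W=\ker\xi$. In type IIB, $\mathfrak s=\Pi\wedge V$ for a two-plane $\Pi$. We use the following result of Bugden, Hulík, Valach and Waldram [14, 15], which is closely related to that of Inverso [13].

> A subspace $\mathfrak s$ of either form comes from a background if and only if it is a subalgebra, it contains every $[u,u']+[u',u]$, and, in type IIB only, it satisfies
> $$\operatorname{Tr}_{\mathfrak d}\operatorname{ad}_u=\tfrac23\operatorname{Tr}_{\mathfrak s}\operatorname{ad}_u\qquad\text{for all }u\in\mathfrak s.\tag{2.8}$$

Those papers assume a closed subgroup in order to form a global coset, which is unnecessary for local statements.

The subalgebra $\mathfrak s$ fixes the vector fields $v_u$, and these determine the frame up to automorphisms of the generalised tangent bundle. The automorphisms are gauge transformations together with a constant rescaling of the forms, or a constant GL(2) transformation in type IIB. When a background exists, we call $\xi$ (up to scale) or $\Pi$ its *section*. Sections on the same $G$-orbit describe different points of one background.

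In appendix A.1 we evaluate these conditions, with the following outcome.

- **M-theory sections** are the non-zero $\xi\in K$.
- **Type IIB sections** are the planes $\Pi\subset R$ with $M(\Pi,\Pi,\cdot)=0$.
- **EDA presentations** of $\mathfrak d$ are the pairs $(\xi,e)$ with $\xi\in K$, $S(e,e)=0$ and $\xi(e)\neq0$. The physical subalgebra is $\mathfrak g=V\wedge e$.

For a fixed section, the first two conditions leave 45 and 41 of the 65 fluxes respectively. This agrees with the count in [16].

For an EDA, take $e=e_5$, $\xi=e^5$ and $i,j,\ldots=1,\ldots,4$. The generators are $t_i=T_{i5}$ and $\tilde t^{ij}=\frac12\epsilon^{ijkl}T_{kl}$. The dual structure constants and scaling parameters of [7] are then
$$
\tilde f^{ijk}{}_m=\epsilon^{ijkl}\beta_{lm},\qquad \mathfrak L_i=3\beta_{5i}.\tag{2.9}
$$

### 2.3 The geometry

In M-theory, the frame in the $\mathbf 5$ is $E_a=(w_a,\phi_a)$. Here $w_a$ is a vector density of weight $\frac12$, and $\phi_a$ is a scalar density of weight $-\frac12$. A generalised vector $(v,\omega)$ acts by
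$$
(w,\phi)\mapsto(L_vw+\phi\,{\star}d\omega,\ L_v\phi),
$$
where $\star d\omega$ is the vector density dual to $d\omega$. The frame obeys $\mathcal L_{E_u}E_a=-E_{X_ua}$, and $v_{a\wedge b}=\phi_bw_a-\phi_aw_b$.

The determinant of the $5\times5$ matrix $E$ has weight $\frac12$. Therefore
$$
y(a)=\phi_a\det E\tag{2.10}
$$
defines a $V^*$-valued scalar $y$. It generalises the embedding coordinates used in sphere reductions [4, 18]. At each point $y$ is the section, so it takes values in $K$. The frame algebra gives $v_uy=-y\circ X_u-(\operatorname{tr}X_u)\,y$. By (2.4) and (2.6), this is
$$
v_{a\wedge b}\,y=y(b)\,\beta(\cdot,a)-y(a)\,\beta(\cdot,b).\tag{2.11}
$$

**Isometries.** Let $\bar m_{AB}$ be the seven-dimensional scalar matrix. In the dictionary of [7], the seven-dimensional metric enters the eleven-dimensional one with the factor $g^{-1/5}\Delta^2$, where $\det E=\Delta^{5/2}$. The generalised metric satisfies $g^{-3/5}=m^{55}=\Delta^{-6}\bar m^{AB}y_Ay_B$. The warp factor is thus
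$$
g^{-1/5}\Delta^2=(\bar m^{AB}y_Ay_B)^{1/3}.\tag{2.12}
$$

Suppose that an internal vector field $\zeta$ is an isometry for all values of $\bar m$. The matrices $\bar m^{AB}$ span the symmetric matrices, so $\zeta(y_Ay_B)=0$. Since $y\ne0$, we get $\zeta(y)=0$.

Now fix a point, put $W=\ker y$, and choose $e$ with $y(e)=1$. The map $b\mapsto v_{b\wedge e}$ identifies $W$ with the tangent space, and (2.11) gives $v_{b\wedge e}\,y=\beta(\cdot,b)$. Hence
$$
\ker dy\cong R\cap W.\tag{2.13}
$$

Conversely, appendix A.2 shows that every $b\in R\cap W$ extends to a vector field $\zeta_b$ which commutes with all the $v_u$ and preserves the frame in a suitable gauge. If $M(b,b',\cdot)=0$, then $\zeta_b$ and $\zeta_{b'}$ commute and both preserve the frame in a common gauge. In particular, *the truncation with section $\xi$ reduces to type IIA if and only if $R\cap\ker\xi\ne0$.*

**EDA frames.** Suppose that $S_{55}=0$ and $y_5\neq0$. A three-form shift sets $w_5=0$. This three-form is closed because the $t_i$ form a subalgebra, so the shift is a gauge transformation. The frame is then fixed by $y$ and the fields $v_i=v_{t_i}$, and takes the form given in [5–7]:
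$$
E_i=(v_i,0),\qquad E^{ij}=(\epsilon^{ijkl}\lambda_l\,v_k,\ \alpha\,\theta^i\wedge\theta^j),\qquad (\alpha\lambda_i,\alpha)=(y_i,y_5).\tag{2.14}
$$
The $\theta^i$ are the one-forms dual to the $v_i$.

A background exists for every non-zero initial value of $y$ in $K$, and (2.11) determines $y$ from that value. So any $K$-valued solution of (2.11) on the group $\exp\mathfrak g$, with $y_5\ne0$, gives a frame through (2.14).

## 3 Embedding T-dualities

There are two situations in which a pair of sections describes T-dual backgrounds.

### 3.1 Abelian T-duality

**Step (A).** *An M-theory section $\xi$ and a type IIB section $\Pi\subset\ker\xi$ are related by a circle reduction followed by Abelian T-duality.*

A basis $b,b'$ of $\Pi$ lies in $R\cap\ker\xi$ and obeys $M(b,b',\cdot)=0$. We may therefore choose coordinates with $\zeta_b=\partial_3$ and $\zeta_{b'}=\partial_4$, and a gauge in which the frame depends only on $x^1$ and $x^2$.

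In exceptional field theory notation, the only derivatives that act are $\partial_{15}$ and $\partial_{25}$. These also belong to the type IIB solution $\{\partial_{15},\partial_{25},\partial_{12}\}$ of the section condition. Reading the same frame in this solution is the standard duality between M-theory on $T^2$ and type IIB on a circle.

The resulting type IIB frame realises the same algebra. Its section is the plane of vectors $a$ for which $E_a$ has only the components 3 and 4 at the chosen point. This plane is $\Pi$.

### 3.2 Poisson-Lie T-duality

Let $\ell\subset R$ be a $G$-invariant line, spanned by $b$. We say that a section *passes through* $\ell$ if $\xi(b)=0$, or if $b\in\Pi$. By invariance, this then holds at every point of the background. Equation (2.3) shows that there is a two-form $\mu$ with
$$
M(a,c,b)=\mu(a,c)\,b,\qquad \operatorname{tr}_{V/\ell}X_{a\wedge c}=-\mu(a,c).\tag{3.1}
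$$

**Step (P).** *Two sections through the same invariant line $\ell\subset R$ are related by T-duality of Poisson-Lie type. An M-theory background is first reduced on a circle, and a type IIB background may first need a constant S-duality rotation.*

In M-theory, $\phi_b=0$ everywhere. The relation $\mathcal L_{E_u}E_b\propto E_b$ then says that the $v_u$ preserve the direction of $w_b$. They also preserve $\zeta_b$, which is parallel to $w_b$ at the chosen point. So $\zeta_b$ is parallel to $w_b$ everywhere, and we reduce along it to type IIA.

In type IIB, $E_b$ lies everywhere in the S-duality doublet of the $\mathbf 5$. The same relation shows that its direction within the doublet is constant. We rotate it to a standard direction.

In both cases the fields $E_{a\wedge b}$ now span the Ramond-Ramond spinor subbundle in the decomposition $\mathbf{10}=\mathbf 6\oplus\mathbf 4$. This subbundle is an ideal for the generalised Lie derivative, and the quotient is $T\oplus T^*$ with the Dorfman bracket (see section 4.1 of [7]). Both backgrounds therefore give frames of $T\oplus T^*$ for the same six-dimensional algebra
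$$
\mathfrak d_\ell=\mathfrak d/(\ell\wedge V)=\Lambda^2(V/\ell).\tag{3.2}
$$
Their NSNS generalised metrics come from the same metric on $\mathfrak d_\ell$, namely the one induced by $\bar m$. The two stabilisers project to subalgebras which are Lagrangian for the wedge product.

If $\mu=0$, the wedge product is invariant by (3.1), and $\mathfrak d_\ell$ is a Lie algebra by (A.2). This is ordinary Poisson-Lie T-duality [2, 3]. If $\mu\neq0$, the product is invariant up to scale. We then have the $\mathrm O(3,3)\times\mathbb R^+$ version of the duality, which was introduced as Jacobi-Lie T-plurality in [19].

## 4 The web of generalised U-dualities

### 4.1 The classification

By a *conventional chain* we mean a sequence of circle reductions, uplifts, S-dualities, toroidal U-dualities and T-dualities of any kind. We require it to act on the whole truncation, with arbitrary seven-dimensional scalars, as the CSO(3,0,2) chain of [7] does. A conventional chain can leave an eleven-dimensional background only by using an internal isometry.

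**Theorem.** *Let $\mathfrak d$ be any SL(5) Leibniz algebra.*

*(i) Suppose that $M\neq0$ or $\operatorname{rank}S\le3$. Then any two sections, of either type, are joined by a finite chain of steps (A) and (P). Two M-theory sections are joined by at most two steps, which involve only Abelian and ordinary Poisson-Lie T-duality.*

*(ii) Suppose that $M=0$ and $\operatorname{rank}S\ge4$. Then there are no type IIB sections, and the M-theory backgrounds fall into the classes below. Two backgrounds in one class coincide or are joined by a step (P). No conventional chain joins different classes.*

| Algebra | Number of classes | Distinguished by |
|---|---|---|
| SO(5) | 1 | |
| SO(4,1), SO(3,2) | 3 | $S^{-1}(\xi,\xi)$ positive, zero or negative |
| ISO(4), ISO(3,1), ISO(2,2) | 2 | $\xi\vert_R$ zero or non-zero |

The rest of this section is the proof. It does not require a classification of gaugings.

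### 4.2 Algebras with $M\neq0$

**Two M-theory sections.** There is nothing to prove unless $\dim K\geq2$. Each component of $M$ is a three-form divisible by the top form of $K$, so $\dim K$ is 2 or 3.

Let $U\subset V$ be the annihilator of $K$. Divisibility gives $M(U,U,\cdot)=0$. Since $U$ is invariant, (2.6) with $c\in U$ gives $\xi\wedge\beta(c,\cdot)=0$ for every $\xi\in K$. As $\dim K\geq2$, it follows that
$$
\beta(U,\cdot)=0.\tag{4.1}
$$

If $\dim K=3$, divisibility also gives $M(U,\cdot,\cdot)=0$, and hence $\tau(U,\cdot)=0$. By (2.4) and (4.1), the plane $U$ lies in $R$.

If $\dim K=2$, then by (4.1) the map $b\mapsto\beta(\cdot,b)$ sends the three-dimensional space $U$ into $K$. Its kernel is $U\cap R$, which is therefore non-zero.

In either case $U\cap R\neq0$, and there are two possibilities.

- If $\dim(U\cap R)\ge2$, any plane in $U\cap R$ is a type IIB section. It lies in $\ker\xi$ for every $\xi\in K$, so two steps (A) join any two M-theory sections.
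- If $U\cap R$ is a line $\ell$, it is invariant and every M-theory section passes through it. One step (P) suffices. In this case $\beta$ identifies $U/\ell$ equivariantly with $(V/U)^*$. So each $X_u$ is traceless on $V/\ell$, and $\mu=0$.

**Two type IIB sections.** Suppose first that $\Pi\cap\Pi'=0$. Choose a basis of each plane. Any three of these four vectors include one of the two bases, so $M$ vanishes on the hyperplane $\Pi+\Pi'$. This hyperplane is then $\ker\xi$ for some $\xi\in K$, and two steps (A) join $\Pi$ to $\Pi'$.

Suppose next that $\Pi\cap\Pi'$ is a line $\ell$. If every type IIB section contains $\ell$, then $\ell$ is their common intersection. It is therefore invariant, and step (P) applies. Otherwise, choose a section $\Pi''$ which does not contain $\ell$. There are three cases.

- $\Pi''$ meets neither plane. We apply the previous argument twice, going through $\Pi''$.
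- $\Pi''$ meets exactly one plane, say $\Pi'$. Then $\Pi'=\ell+(\Pi'\cap\Pi'')$ lies in the hyperplane $\Pi+\Pi''$, which is an M-theory section. Two steps (A) suffice.
- $\Pi''$ meets both planes. The three planes are then the coordinate planes of a three-dimensional space $U'$, so $M(U',U',\cdot)=0$. Every hyperplane containing $U'$ is an M-theory section, and again two steps (A) suffice.

**One section of each type.** Assume that both types exist. It is enough to join one M-theory section to one type IIB section. If some $\Pi$ lies in some $\ker\xi$, step (A) does this. Assume from now on that no such pair exists.

The restriction map $K\to\Pi^*$ is then injective, so $\dim K\le2$. If $\dim K=2$, we would have $V=U\oplus\Pi$. The conditions $M(U,U,\cdot)=0$ and $M(\Pi,\Pi,\cdot)=0$ would then force $M=0$. Hence $K$ is spanned by a single $\xi$, and $W=\ker\xi$ is invariant.

Each type IIB section meets $W$ in a line. Suppose that two sections $\Pi$ and $\Pi'$ meet it in different lines, spanned by $b$ and $b'$. Write $\Pi=\operatorname{span}(b,e)$ with $e\notin W$. Then $M(b,b',W)=0$ because $\xi\in K$, and $M(b,b',e)=0$ because $\Pi$ is a section. So $\operatorname{span}(b,b')\subset R$ is a type IIB section inside $W$, contrary to our assumption.

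All type IIB sections therefore meet $W$ in the same line $\ell\subset R$. This line is invariant, and step (P) applies.

### 4.3 Algebras with $M=0$

Here $K=V^*$, and $\beta=S/4$ is symmetric with radical $R$. By (2.3) the gauge group fixes $R$ pointwise. Every line in $R$ is therefore invariant, with $\mu=0$. Every plane in $R$ is a type IIB section.

**Rank at most three.** Since $\dim R\ge2$, every section passes through some line of $R$. Any two such lines lie in a common plane of $R$. So at most two steps (P) join any two sections. This completes part (i).

For $\operatorname{rank}S\geq4$ we have $\dim R\le1$, so there are no type IIB sections.

**Rank four.** Let $n$ span $R$. All sections with $\xi(n)=0$ are joined by one step (P).

Since $X_{a\wedge n}c=-\beta(a,c)\,n$, the translations act as $\xi\mapsto\xi-\xi(n)\beta(a,\cdot)$. They are transitive on the sections with $\xi(n)\neq0$, which thus describe a single background. By (2.11), $y(n)$ is constant, so $R\cap\ker y=0$ at every point of this background. By (2.13) it has no isometry valid for the whole truncation. No conventional chain can leave it.

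**Rank five.** Now $R=0$, so no background has such an isometry. By (2.11), $S^{-1}(y,y)$ is constant. Its sign is unchanged by rescalings of $y$ and by linear transformations preserving $S$.

The gauge group is the identity component of the orthogonal group of $S$, and it is transitive on the lines of each sign. There is therefore one background for SO(5), and there are three each for SO(4,1) and SO(3,2). This completes part (ii). ∎

### 4.4 Two consequences

**Dualities with no ten-dimensional description.** Whenever $\dim K\geq2$, the proof shows that $R\cap\ker\xi\neq0$, except in rank five and on one orbit in rank four. Thus *two inequivalent dual M-theory backgrounds, neither of which reduces to type IIA, exist precisely for SO(4,1) and SO(3,2).*

For these algebras $\beta(e,\cdot)$ is non-zero and $\beta(e,e)=0$. So (2.9) gives $\mathfrak L_i\neq0$ in every EDA presentation. The flux ansatz of [11] has $\mathfrak L_i=0$. Within that ansatz, our result proves the absence of such pairs for every physical subalgebra. For general EDAs such pairs do exist.

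**Yang-Baxter deformations.** Changing $e$ at fixed $\xi$ shifts $t_i\to t_i+c_{ijk}\tilde t^{jk}$ and does not alter the background. Changing $\xi$ at fixed $e$ shifts $\tilde t^{ij}\to\tilde t^{ij}+\rho^{ijk}t_k$, which is a generalised Yang-Baxter deformation [5, 6].

Let $(\xi,e)$ and $(\xi',e')$ be two EDA presentations of one algebra. Because $K$ is linear, it contains a covector $\xi''$ that is non-zero on both $e$ and $e'$. The sequence
$$
(\xi,e)\to(\xi'',e)\to(\xi'',e')\to(\xi',e')
$$
shows that *every duality between M-theory EDAs is a product of at most two Yang-Baxter deformations and one three-form shift.*

## 5 Examples

### 5.1 Three-algebra geometries revisited

For $\operatorname{rank}S=4$ and $M=0$, take $e=e_5=n$. Then $\mathfrak g$ is Abelian, and (2.11) is solved by
$$
v_i=\partial_i,\qquad y=(\beta_{ij}x^j,\,1).
$$
This is the three-algebra geometry of [7], and it is the isolated class of the theorem.

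For ISO(4), the other class is $\mathbb R\times S^3$ with four-form flux. The duality proposed in [7] is therefore not a conventional chain. We can also see why no second EDA was found there. The only null vectors of $S$ are multiples of $n$, and the sections of $\mathbb R\times S^3$ annihilate $n$.

It is known that this gauging has no type IIB uplift [20], and [7] suggested that it might have one in a deformed version of type IIB. Consider any deformation of the type IIB generalised Lie derivative whose vector part is still the Lie bracket. The kernel $\Pi\wedge V$ must still be a subalgebra. By (A.3), this requires $\Pi$ to be totally null for $S$. For ISO(4) there is no such plane, so no deformation of this kind gives an uplift.

For CSO(3,0,2), the two steps (P) of section 4.3 pass through the type IIB section $\Pi=R$. This accounts for the chain through $S^3$ found in [7].

### 5.2 A dual of the Leibniz geometry

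The Leibniz example of [7] can be written as
$$
S=0,\qquad \tau=e^1\wedge e^2,\qquad M=(e^1\wedge e^2\wedge e^5)\otimes e_5.
$$
Thus $K=\operatorname{span}(e^1,e^2,e^5)$. The covector $e^4$ tested in [7] is not in $K$, but $(\xi,e)=(e^1,e_1)$ is a second EDA presentation. With $t'_A=e_A\wedge e_1$, its physical subalgebra is
$$
[t'_2,t'_3]=\tfrac12t'_3,\qquad [t'_2,t'_4]=\tfrac12t'_4,\qquad [t'_2,t'_5]=-\tfrac12t'_5,
$$
and its dual structure constants vanish. The two backgrounds are joined by Abelian steps through $\Pi=\operatorname{span}(e_3,e_4)$.

### 5.3 SO(4,1) and SO(3,2)

Let $\underline i,\underline j=1,2,3$, and take $M=0$ with non-zero components
$$
\beta_{\underline i\underline j}=\eta_{\underline i\underline j}=\operatorname{diag}(1,1,\pm1),\qquad \beta_{45}=\beta_{54}=1.
$$
The upper sign gives SO(4,1) and the lower sign gives SO(3,2). The vector $e_5$ is null. The physical subalgebra has $[t_{\underline i},t_4]=t_{\underline i}$, and $\mathfrak L_4=3$.

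On the half-space $z\equiv x^4>0$, we take $v_i=z\partial_i$ and $\theta^i=dx^i/z$. For any constant $\kappa$, the system (2.11) is solved by
$$
y_{\underline i}=\eta_{\underline i\underline j}x^{\underline j},\qquad y_4=\frac{\kappa-\eta_{\underline i\underline j}x^{\underline i}x^{\underline j}}{2z},\qquad y_5=z.\tag{5.1}
$$
This solution has $\beta^{-1}(y,y)=\kappa$. Substituting it in (2.14) gives frames whose structure constants do not depend on $\kappa$. The values $\kappa=1,0,-1$ are the three classes of the theorem. Each seven-dimensional solution therefore has three uplifts.

At $\bar m_{AB}=\delta_{AB}$, the general formulae of [7] give
$$
\begin{aligned}
ds_{11}^2&=H^{1/3}ds_7^2+H^{-2/3}\Big(\delta_{ij}+\frac{y_iy_j}{z^2}\Big)dx^idx^j,\qquad H=\delta^{AB}y_Ay_B,\\
C_{(3)}&=-\frac{1}{3!\,zH}\,\epsilon_{ijkl}\,y_l\,dx^i\wedge dx^j\wedge dx^k.
\end{aligned}\tag{5.2}
$$

For $\kappa=\pm1$, the map $y$ parametrises part of a hyperboloid. Reductions on hyperboloids go back to [21] and were given generalised frames in [18]. For $\kappa=0$, it parametrises part of the null cone.

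Changing $\kappa$ acts on the frame by a constant trivector proportional to $\partial_1\wedge\partial_2\wedge\partial_3$. These directions are not isometries, so the transformation resembles the non-isometric U-dualities of [22].

## 6 Discussion

We have determined which generalised U-dualities of SL(5) go beyond T-duality. They occur for exactly five gaugings. Three of these correspond to the three-algebras $\tilde f^{ijk}{}_m\propto\epsilon^{ijkl}S_{lm}$ with non-degenerate $S_{lm}$, and each relates a three-algebra geometry to type IIA. The other two relate backgrounds which are all intrinsically eleven-dimensional.

The scope of the theorem has three limits. First, it is local, so it says nothing about global completions or flux quantisation. Second, it concerns whole truncations. A particular seven-dimensional solution can have extra isometries after uplift, as in [8], and these may allow chains that work for that solution alone. Third, we have not included massive type IIA or generalised supergravity backgrounds as end points in part (i). Allowing them as intermediate steps would not affect part (ii), since the obstruction there occurs at the first circle reduction.

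A natural next problem is the extension to higher rank. Our argument used the linearity of the space of M-theory sections. For larger groups the sections obey purity constraints, so a different argument will be needed.

## A SL(5) exceptional geometry

### A.1 The conditions on a section

Let $N(a,b,c)=M(a,b,c)-\frac12[\tau(a,b)c+\tau(b,c)a+\tau(c,a)b]$. Then (2.3) reads
$$
X_{a\wedge b}c=N(a,b,c)+\tfrac14S(b,c)\,a-\tfrac14S(a,c)\,b.
$$
The terms in $S$ cancel in the symmetrised bracket $D(a,b,c,d)=[a\wedge b,c\wedge d]+[c\wedge d,a\wedge b]$, leaving
$$
D=N(a,b,c)\wedge d-N(a,b,d)\wedge c+N(a,c,d)\wedge b-N(b,c,d)\wedge a.
$$
Contracting with covectors $\chi$ and $\chi'$ gives an identity between four-forms:
$$
\begin{aligned}
(\chi\wedge\chi')\circ D&=(\chi\circ M)\wedge\chi'-(\chi'\circ M)\wedge\chi-\tau\wedge\chi\wedge\chi'\\
&=-\sum_A\iota_{e_A}(\chi\wedge\chi'\wedge M^A).
\end{aligned}\tag{A.1}
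$$
The last line uses $\sum_A\iota_{e_A}M^A=\tau$. Since $\chi\wedge\chi'\wedge M^A$ is a top form, we conclude that
$$
(\chi\wedge\chi')\circ D=0\quad\Longleftrightarrow\quad\chi\wedge\chi'\wedge M=0.\tag{A.2}
$$

**M-theory.** The annihilator of $\Lambda^2W$ is $\xi\wedge V^*$. By (A.2), the image of $D$ lies in $\Lambda^2W$ exactly when $\xi\wedge M=0$. In that case (2.3) shows that $X_{a\wedge b}$ preserves $W$ for $a,b\in W$. So $\Lambda^2W$ is automatically a subalgebra.

**Type IIB.** The annihilator of $\Pi\wedge V$ is spanned by the $\chi\wedge\chi'$ with $\chi$ and $\chi'$ vanishing on $\Pi$. By (A.2), the image of $D$ lies in $\Pi\wedge V$ exactly when $M(\Pi,\Pi,\cdot)=0$. For $b,b'\in\Pi$ we then have
$$
X_{b\wedge a}\,b'=-\tfrac12\tau(b,a)\,b'+\beta(a,b')\,b-\beta(b,b')\,a.\tag{A.3}
$$
The space $\Pi\wedge V$ is a subalgebra when all these maps preserve $\Pi$, that is, when $\beta(\Pi,\Pi)=0$.

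For $u\in\Pi\wedge V$, the traces in (2.8) are
$$
\operatorname{Tr}_{\mathfrak d}\operatorname{ad}_u=4\operatorname{tr}X_u,\qquad \operatorname{Tr}_{\mathfrak s}\operatorname{ad}_u=2\operatorname{tr}X_u+2\operatorname{tr}_\Pi X_u.
$$
So (2.8) becomes $\operatorname{tr}_\Pi X_u=2\operatorname{tr}X_u$. For $u=b\wedge a$, the left side is $-\tau(b,a)+\beta(a,b)$ by (A.3), and the right side is $-\tau(b,a)$. The trace condition is therefore $\Pi\subset R$, which also implies $\beta(\Pi,\Pi)=0$.

**EDA presentations.** A four-dimensional isotropic subspace has the form $V\wedge e$. It is a subalgebra when $X_{a\wedge e}e$ is proportional to $e$ for all $a$. By (2.3), this means $\beta(e,e)=0$. It is complementary to $\Lambda^2\ker\xi$ when $\xi(e)\ne0$.

In a basis with $e=e_5$ and $\xi=e^5$, the conditions are $S_{55}=0$ and $M_{ijk}{}^A=0$. Using the tracelessness of $Z$, they read
$$
S_{55}=0,\qquad Z_{ijk}{}^5=0,\qquad Z_{ijk}{}^l=-\tau_{[ij}\delta^l_{k]},\qquad Z_{ij5}{}^5=\tfrac23\tau_{ij}.
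$$
These are the flux conditions which define an EDA in [7]. The remaining two equations given there serve to define the structure constants of $\mathfrak g$.

### A.2 Isometries of the frame

Fix a point with $y=\xi$, and let $W=\ker\xi$, $\xi(e)=1$ and $b\in R\cap W$. By (2.6), $X_{b\wedge e}$ rescales $\xi$. So $b\wedge e$ normalises the stabiliser $\Lambda^2W$.

On a locally homogeneous space, an element of the normaliser defines a vector field commuting with the transitive action. Let $\zeta_b$ be this field. It equals $v_{b\wedge e}$ at the chosen point. The function $\zeta_b(y)$ obeys the same linear system (2.11) as $y$. It vanishes at the chosen point, and so it vanishes identically.

The flow of $\zeta_b$ therefore produces frames with the same vector parts, the same structure constants and the same $y$. Two frames with the same vector parts differ by a map
$$
(v,\omega)\mapsto(v,\ s\,\omega+\iota_vC).
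$$
Equality of their structure constants makes this map preserve the generalised Lie derivative, which requires $ds=0$ and $dC=0$. The map sends $y$ to $sy$, so here $s=1$. Locally, it follows that
$$
L_{\zeta_b}E_u=(0,\ \iota_{v_u}d\gamma)
$$
for some two-form $\gamma$. Choose coordinates with $\zeta_b=\partial_4$, and let $\Gamma$ be obtained by integrating the components of $\gamma$ with respect to $x^4$. The gauge transformation with $C=-d\Gamma$ makes the frame independent of $x^4$.

Now let $b'\in R\cap W$ be independent of $b$, with $M(b,b',\cdot)=0$. Equations (2.3) and (2.4) give
$$
[b\wedge e,\,b'\wedge e]=\beta(e,e)\,b'\wedge b\ \in\Lambda^2W.
$$
Since this bracket lies in the stabiliser, $\zeta_b$ and $\zeta_{b'}$ commute, and we may take $\zeta_{b'}=\partial_3$. After the first gauge transformation, the closed three-form $d\gamma'$ associated with $\zeta_{b'}$ is independent of $x^4$. Locally we can choose $\gamma'$ to be independent of $x^4$ as well. Repeating the construction removes the dependence on $x^3$ without restoring any dependence on $x^4$.

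## References

[1] X. de la Ossa and F. Quevedo, *Duality symmetries from non-Abelian isometries in string theory*, hep-th/9210021.

[2] C. Klimčík and P. Ševera, *Dual non-Abelian duality and the Drinfeld double*, hep-th/9502122.

[3] F. Hassler, *Poisson-Lie T-duality in double field theory*, arXiv:1707.08624.

[4] K. Lee, C. Strickland-Constable and D. Waldram, *Spheres, generalised parallelisability and consistent truncations*, arXiv:1401.3360.

[5] Y. Sakatani, *U-duality extension of Drinfel'd double*, arXiv:1911.06320.

[6] E. Malek and D. C. Thompson, *Poisson-Lie U-duality in exceptional field theory*, arXiv:1911.07833.

[7] C. D. A. Blair, D. C. Thompson and S. Zhidkova, *Exploring exceptional Drinfeld geometries*, arXiv:2006.12452.

[8] C. D. A. Blair and S. Zhidkova, *Generalised U-dual solutions in supergravity*, arXiv:2203.01838.

[9] E. T. Musaev, *On non-abelian U-duality of 11D backgrounds*, arXiv:2007.01213.

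[10] E. T. Musaev and Y. Sakatani, *Non-abelian U-duality at work*, arXiv:2012.13263.

[11] S. Kumar and E. T. Musaev, *On 10 dimensional exceptional Drinfel'd algebras*, arXiv:2301.11963.

[12] P. du Bosque, F. Hassler and D. Lüst, *Generalized parallelizable spaces from exceptional field theory*, arXiv:1705.09304.

[13] G. Inverso, *Generalised Scherk-Schwarz reductions from gauged supergravity*, arXiv:1708.02589.

[14] M. Bugden, O. Hulík, F. Valach and D. Waldram, *G-algebroids: a unified framework for exceptional and generalised geometry, and Poisson-Lie duality*, arXiv:2103.01139.

[15] M. Bugden, O. Hulík, F. Valach and D. Waldram, *Exceptional algebroids and type IIB superstrings*, arXiv:2107.00091.

[16] F. Hassler and Y. Sakatani, *All maximal gauged supergravities with uplift*, arXiv:2212.14886.

[17] H. Samtleben and M. Weidner, *The maximal D=7 supergravities*, hep-th/0506237; A. Le Diffon and H. Samtleben, *Supergravities without an action: gauging the trombone*, arXiv:0809.5180.

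[18] O. Hohm and H. Samtleben, *Consistent Kaluza-Klein truncations via exceptional field theory*, arXiv:1410.8145.

[19] J. J. Fernández-Melgarejo and Y. Sakatani, *Jacobi-Lie T-plurality*, arXiv:2104.00007.

[20] E. Malek and H. Samtleben, *Dualising consistent IIA/IIB truncations*, arXiv:1510.03433.

[21] C. M. Hull and N. P. Warner, *Non-compact gaugings from higher dimensions*, Class. Quant. Grav. 5 (1988) 1517.

[22] C. D. A. Blair, *Non-isometric U-dualities*, arXiv:2205.13019.
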